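# Advice and redundancy in coding into random sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias and Liu proved that there is a sequence $x$ such that $K(x{\restriction}n\mid y{\restriction}n)$ is unbounded for every Martin-Löf random $y$. We construct a $\Delta^0_2$ sequence for which this complexity reaches $\log\log\log n-O(1)$, and remains unbounded even if the decoder reads $o(\log n)$ extra bits of $y$. The order $\log n$ is optimal here. Conversely, we show that every $x$ has a random $y$ with $K(x{\restriction}n\mid y{\restriction}n)=O(\log\log n)$, exponentially improving the known logarithmic bound.

## 1. Introduction

Logarithms are binary, $\lambda$ is the uniform measure, and "random" means Martin-Löf random. Plain and prefix-free complexity are denoted by $C$ and $K$.

### Previous results

Kučera [6] and Gács [5] proved that every $x\in2^\omega$ is computable from a random $y$. Barmpalias and Lewis-Pye [2] showed that oracle use $n+g(n)$ suffices whenever $g$ is computable and nondecreasing and $\sum_n2^{-g(n)}<\infty$. Supplying the last $g(n)$ oracle bits as advice gives
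$$K(x{\restriction}n\mid y{\restriction}n)\le(1+o(1))\log n. \tag{1}$$
This is the best previous upper bound that I know. The convergence condition is necessary for decoders without advice, by Barmpalias, Lewis-Pye and Teutsch [3].

For decoders with advice, the best previous lower bound is the main theorem of Barmpalias and Liu [1]. Some $x$ is not rK-reducible to any random sequence, that is,
$$\sup_nK(x{\restriction}n\mid y{\restriction}n)=\infty\quad\text{for every random }y. \tag{2}$$
They give no growth rate and do not treat longer prefixes of $y$.

### New results

Fix an optimal oracle machine. For strings $\sigma,\rho$, let $A(\sigma\mid\rho)$ be the least length of an *advice* string $p$ such that the machine, on input $(p,|\sigma|)$, outputs $\sigma$ while querying only bits of the finite oracle $\rho$. We use three immediate facts.

* Extending $\rho$ cannot increase $A(\sigma\mid\rho)$.
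* The relation $A(\sigma\mid\rho)<b$ is c.e. For given $\rho$ and $n$, fewer than $2^b$ strings $\sigma$ of length $n$ satisfy it.
* If $g$ is computable and $|\rho|=|\sigma|+g(|\sigma|)$, then $A(\sigma\mid\rho)\le C(\sigma\mid\rho)+O(1)\le K(\sigma\mid\rho)+O(1)$.

Put $t_i=2^{2^i}$ and $N_i=2^{t_i}$.

**Theorem 1.** There is $x\le_T\emptyset'$ with the following property. Suppose that $K(y{\restriction}n)\ge n-\sqrt{\log n}-O(1)$, as holds for every random $y$. Then for all sufficiently large $i$ and all integers $0\le r<\frac12\log N_i$,
$$\max_{N_i/2\le n\le N_i}A\big(x{\restriction}n\ \big|\ y{\restriction}(n+r)\big)\ \ge\ \log\log\frac{\log N_i}{r+1}-5 .$$

**Corollary 2.** For this $x$ and every random $y$, the following hold.

(a) $\max_{m\le n}C(x{\restriction}m\mid y{\restriction}m)\ge\log\log\log n-O(1)$ for all large $n$. The same bound holds with condition $y{\restriction}(m+g(m))$ whenever $g$ is computable and $g(m)\le(\log m)^{1-\delta}$ for some $\delta>0$.

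(b) For every $g=o(\log n)$, the quantity $A(x{\restriction}n\mid y{\restriction}(n+g(n)))$ is unbounded. If $g$ is computable, then $K(x{\restriction}n\mid y{\restriction}(n+g(n)))$ is also unbounded.

Each part strengthens (2). By [2], part (b) fails for $g(n)=\lceil2\log n\rceil$. So the optimal redundancy for decoding with bounded advice has order exactly $\log n$.

**Theorem 3.** For every $x$ there is a random $y$ such that
$$K(x{\restriction}n\mid y{\restriction}n)=O(\log\log n),$$
with an absolute implied constant. In particular, $K(x{\restriction}n)\le K(y{\restriction}n)+O(\log\log n)$.

The known range for the necessary advice thus narrows from "unbounded, and at most about $\log n$" to "at least $\log\log\log n-O(1)$, and at most $O(\log\log n)$". I do not close the remaining gap. Nor do I settle the question recorded by Miller and Nies [8] of whether the last error term in Theorem 3 can be $O(1)$. Zhao [9] obtained $O(1)$ when $y$ need only be Kurtz random, or need only have effective dimension one.

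## 2. A finite game

A *board of depth $D$* consists of two finite forests of complete binary trees of depth $D$, the *source forest* and the *code forest*. All roots have the same positive rational weight, and each child has half the weight of its parent. The code roots have total weight at most $1$.

Let $R$ be a set of pairs (source leaf, code leaf). A source node $\sigma$ and a code node $\rho$ of the same level are *linked* if some $(u,v)\in R$ has $u\succeq\sigma$ and $v\succeq\rho$. We say that $R$ has *capacity $a$* if every code node is linked to at most $a$ source nodes.

Bob and Alice alternate moves, Bob first. Bob adds pairs to $R$, keeping capacity $a$. Alice *deletes* code leaves. Deletion removes no pairs or links.

A source leaf is *served* if it is paired with an undeleted code leaf. A source node is *$\delta$-served* if at most a fraction $\delta$ of the leaves extending it are unserved. The position is *$\varepsilon$-safe* if the $(1/D)$-served source roots have total weight at least $\varepsilon$. Alice wins if the position after some move of Bob is not $\varepsilon$-safe.

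**Lemma 4.** Let $a\ge0$ and $e\ge1$ be integers, let $\varepsilon=2^{-e}$, and suppose $32a\varepsilon\le1$. On every board of depth
$$D=\varepsilon^{-8^a},$$
Alice can win in finitely many moves while deleting weight at most $\varepsilon$. Her strategy is computable from the parameters.

The game adapts the one in [1]. Two further ideas come from there: finding levels across which the set of used codes barely changes, and using old links to reduce the capacity available to a sparse set of sources. We replace the second, nested induction of [1] by one monotone quantity. We also attack all the sparse sources in a single game that tolerates errors.

*Proof.* We use induction on $a$. If $a=0$, no leaf is served and Alice wins at once.

Let $a\ge1$, and put
$$\varepsilon'=\varepsilon^4,\qquad D'=(\varepsilon')^{-8^{a-1}}=\sqrt D,\qquad s=3e-2,\qquad \eta=2^{-s}=4\varepsilon^3.$$
Then $D'\ge\varepsilon^{-4}\ge s$. Choose $2/\eta$ consecutive blocks of levels, each of length $s+D'$, with adjacent blocks sharing an endpoint. They fit because
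$$(2/\eta)(s+D')\le D'\varepsilon^{-3}\le D.$$

Let $f(n)$ be the current weight of the linked code nodes of level $n$. It lies in $[0,1]$, is nonincreasing in $n$, and is nondecreasing in time.

Alice processes the blocks from the deepest towards the roots. On reaching a block $[n,n']$, she skips it if $f(n)-f(n')\ge\eta$. Otherwise she plays the following *round*.

**Preparation.** Let $Q$ be the set of code nodes of level $n$ that are linked now. For each currently linked code node of level $n'$, fix one source node linked to it, its *partner*.

For $w\in\{0,1\}^s$, consider the source nodes $\sigma w$ with $\sigma$ of level $n$. By averaging, we can choose $w$ so that the code nodes whose partners extend one of these nodes have weight at most $\eta$. Call the nodes $\sigma w$ *probes*. Let $\Gamma$ be the set of currently linked code nodes of level $n'$ whose partners extend no probe. The sets $Q$ and $\Gamma$ stay fixed during the round.

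Alice deletes every leaf that extends a node of $Q$ but no node of $\Gamma$. This costs at most $f(n)-f(n')+\eta\le2\eta$.

**The subgame.** Form a board of depth $D'$ on the levels $[n+s,n']$, with the inherited weights. Its source roots are the probes. Its code roots are all code nodes of level $n+s$. At any time, Bob's relation on this board consists of the pairs $(\tau,\rho)$ of level $n'$ that are linked in the main game, with $\tau$ extending a probe and $\rho\in\Gamma$.

This relation has capacity $a-1$. Indeed, a code node $\pi$ linked in the subgame is a prefix of some $\rho\in\Gamma$. In the main game, $\pi$ is also linked to a prefix of the partner of $\rho$, and that prefix extends no probe.

Alice follows the inductive strategy with parameters $a-1$ and $\varepsilon'$. When it deletes a node of level $n'$, she deletes all leaves extending that node. The round ends when she wins the subgame. Its total cost is at most $2\eta+\varepsilon'\le9\varepsilon^3$.

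**Progress.** Suppose the round ends while the main position is still $\varepsilon$-safe. We claim that $f(n)$ has increased during the round by at least $\varepsilon/(2a)$.

Let $S$ be the set of source nodes of level $n$ that extend $(1/D)$-served roots. Its weight is at least $\varepsilon$. If the probe $\sigma w$ is not $(1/D')$-served in the main game, then more than a fraction $\eta/D'$ of the leaves extending $\sigma$ are unserved. The fraction of such $\sigma$ in $S$ is therefore at most
$$\frac{1/D}{\eta/D'}=\frac1{\eta D'}\le\frac\varepsilon4 .$$
So the set $S'$ of nodes $\sigma\in S$ whose probes are $(1/D')$-served in the main game has weight at least $3\varepsilon/4$.

Suppose $\sigma\in S'$ is linked only to nodes of $Q$. Let a leaf $u\succeq\sigma w$ be served by $v$. Then $v$ extends a node of $Q$ and is undeleted. Hence its level-$n'$ prefix lies in $\Gamma$ and is undeleted in the subgame. So the level-$n'$ prefix of $u$ is served in the subgame. It follows that $\sigma w$ is $(1/D')$-served in the subgame.

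The subgame position is not $\varepsilon'$-safe, so these nodes $\sigma$ have total weight less than $\varepsilon'/\eta=\varepsilon/4$. Thus source nodes of level $n$ and of total weight at least $\varepsilon/2$ are linked to nodes outside $Q$. Each code node has at most $a$ links, which proves the claim.

**Conclusion.** Track the value of $f$ at the block boundary that Alice has reached. A skipped block increases this value by at least $\eta$. A round that ends without her winning the main game increases it by at least $\varepsilon/(2a)\ge\eta$. The value cannot exceed $1$, so she wins before running out of blocks. She starts at most $2a/\varepsilon+1\le3a/\varepsilon$ rounds, at total cost at most $27a\varepsilon^2\le\varepsilon$. ∎

## 3. The lower bound

### Proof of Theorem 1

**Parameters.** We use one game for each pair $(i,j)$ with $i\ge5$ and $3\le j\le i-2$. Its parameters are
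$$r_{ij}=t_i/t_{j+1},\qquad a=2^{j-3},\qquad\varepsilon=2^{-4r_{ij}},\qquad D=\varepsilon^{-8^a}.$$
Since $r_{ij}\ge\sqrt{t_i}$, we have $32a\varepsilon\le1$. Since $t_{j+1}=t_j^2$ and $t_j\ge256$,
$$\log D=4r_{ij}\,t_j^{3/8}\le t_i/t_j. \tag{3}$$

Order the games by increasing $i$ and, for equal $i$, by decreasing $j$. Write $r_q,D_q$ for the parameters of game number $q=0,1,\dots$. Then
$$r_{q+1}\ge256\,r_q\qquad\text{and}\qquad\log D_q\le r_{q+1}. \tag{4}$$
Indeed, the game following $(i,j)$ has parameter $r=t_i/t_j$ if $j>3$, and $r=t_i$ if $j=3$.

Give game $q$ an interval of lengths $[m_q,m_q+D_q]$. For each $i$, place these intervals consecutively, starting at $N_i/2$. By (3), their total length is at most $iN_i^{1/256}$. So $m_q+D_q+r_q\le N_i$ for every game with first index $i$.

**Playing the games.** Let game $q$ be $(i,j)$. Its source roots are all strings of length $m_q$, and its code roots are all strings of length $m_q+r_q$. Each root has weight $2^{-m_q-r_q}$. Let $R_q$ consist of the pairs of leaves $(u,v)$ such that
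$$A\big(u{\restriction}n\mid v{\restriction}(n+r_q)\big)<j-3\quad\text{for all }n\in[m_q,m_q+D_q].$$
This relation is uniformly c.e. and has capacity $a$.

Whenever the part of $R_q$ enumerated so far makes the position $\varepsilon$-safe, treat it as Bob's move and answer using Lemma 4. Alice acts only finitely often. Her set $Z_q$ of deleted leaves is uniformly c.e. and has measure at most $2^{-4r_q}$.

The final position $(R_q,Z_q)$ is not $\varepsilon$-safe. The weight of a source root is $2^{-r_q}$ times its measure, so the $(1/D_q)$-served roots have measure less than $2^{-3r_q}$. Let $Y_q$ be the clopen set of sequences extending a source leaf that is unserved in the final position. The oracle $\emptyset'$ computes $Y_q$ uniformly.

**Constructing $x$.** Using $\emptyset'$, we build decreasing clopen sets $X_q$ such that $X_q$ depends only on the first $m_q$ bits and $\lambda(X_q)\ge2^{-2r_q}$.

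Start with $X_0=2^\omega$. Given $X_q$, we have
$$\lambda(X_q\cap Y_q)\ge(2^{-2r_q}-2^{-3r_q})/D_q.$$
Choose the bit $x(q)$ so that
$$X_{q+1}=\{z\in X_q\cap Y_q:z(q)=x(q)\}$$
has at least half this measure. By (4),
$$\lambda(X_{q+1})\ge2^{-2r_q-2-r_{q+1}}\ge2^{-2r_{q+1}}.$$
By compactness $\bigcap_qX_q$ is nonempty, so it equals $\{x\}$. Thus $x\le_T\emptyset'$, and $x\in Y_q$ for every $q$.

**Verification.** Let $T_i$ be the set of strings of length $N_i$ that extend a leaf deleted in some game with first index $i$. These sets are uniformly c.e., and $\lambda(T_i)\le i\,2^{-4\sqrt{t_i}}$. Describing $\rho\in T_i$ by $i$ and its position in the enumeration gives
$$K(\rho)\le N_i-4\sqrt{\log N_i}+O(\log i).$$
For $y$ as in the theorem, it follows that $y{\restriction}N_i\notin T_i$ for all large $i$.

Fix such an $i$. In game $(i,j)$, the source leaf along $x$ is unserved and the code leaf along $y$ is undeleted. They are therefore not paired. So some $n\in[N_i/2,N_i]$ satisfies
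$$A\big(x{\restriction}n\mid y{\restriction}(n+r_{ij})\big)\ge j-3. \tag{5}$$

Given $r$, put $u=t_i/(r+1)$. If $u<t_4$, the asserted bound is negative. Otherwise choose $j\in[3,i-2]$ with $t_{j+1}\le u\le t_{j+2}$. Then $r\le r_{ij}$ and $j-3\ge\log\log u-5$. Now (5) and the monotonicity of $A$ give the theorem. ∎

### Proof of Corollary 2

For (a), choose $i$ with $N_i\le n<N_{i+1}$, so that $\log\log\log n<i+1$. Apply Theorem 1 with $r=0$, or with $r=\lfloor t_i^{1-\delta}\rfloor$. In either case the bound is $i-O(1)$.

For (b), take $r=\max\{g(n):N_i/2\le n\le N_i\}=o(\log N_i)$. The bound in Theorem 1 then tends to infinity. ∎

## 4. Three tools for the upper bound

From now on, measures of nodes and of sets of leaves are taken with respect to $\lambda$. The *density* of a set $V$ of leaves in a node, or in a set of nodes, is the fraction of the leaves extending it that belong to $V$.

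The first tool is a finite form of the labelling method of Barmpalias and Lewis-Pye [2].

**Lemma 5.** Consider one source tree and finitely many code trees, all of depth $D$. Let $F$ be a shrinking set of code leaves that always has more than $(D+1)2^D$ elements. One can effectively keep every source leaf assigned to a current member of $F$, so that the set of all pairs ever assigned has capacity $1$.

*Proof.* Code nodes are unused, current or retired. When a code node is first taken, it becomes current and gets a permanent owner, a source node of the same level. Each source node owns at most one current node.

A source node $\tau$ with no current node *requests* one as follows.

* If $\tau$ is the root, it takes an unused root.
* If the parent of $\tau$ has a current node with an unused child, $\tau$ takes that child.
* Otherwise the parent retires its current node, if any, and requests a new one. Then $\tau$ takes a child of the new node.

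Whenever a source leaf has no current node in $F$, it retires its current node, if any, and makes a request. Ownership respects prefixes, so the capacity is $1$. Each completed request by a leaf uses a new code leaf, so the process terminates.

The process could get stuck only if all roots were used. Retired leaves lie outside $F$, and both children of a retired internal node are used. So every leaf of $F$ would then extend a current node. But the current nodes of each level cover at most $2^D$ leaves, contradicting the size of $F$. ∎

The second tool rests on a theorem of Marcus, Spielman and Srivastava [7, Theorem 5.3 and the proof of Theorem 5.5], which builds on Bilu and Linial [4]: for $d\ge3$, every $d$-regular bipartite Ramanujan graph has a 2-lift that is again Ramanujan. Here *Ramanujan* means that all adjacency eigenvalues, apart from one copy each of $\pm d$, have absolute value at most $2\sqrt{d-1}$. A *2-lift* doubles each vertex and replaces each edge by a perfect matching between the two corresponding pairs.

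**Lemma 6.** Given $D$ and a power of two $d\ge4$, one can compute automorphisms $g_1,\dots,g_d$ of the rooted tree $\{0,1\}^{\le D}$ with the following property. For every $\varphi:\{0,1\}^D\to[0,1]$, the function $\psi=\frac1d\sum_i\varphi\circ g_i$ has the same mean as $\varphi$ and has variance at most $1/d$.

*Proof.* Up to level $\log d$, let the $g_i$ act by bitwise addition of the $d$ strings of length $\log d$. If $D\le\log d$, then $\psi$ is constant.

At level $\log d$, the matchings $u\mapsto g_i(u)$ form $K_{d,d}$, which is Ramanujan. For each further level, find a Ramanujan 2-lift by exhaustive search. Each matching lifts to a matching, and this extends $g_i$ by one level. The eigenvalue bound gives $\operatorname{Var}\psi\le(4/d)\operatorname{Var}\varphi\le1/d$. ∎

The third tool covers a growing set by nodes without changing the cover too often. Let $D<2^h$, and let $V$ be a growing subset of $\{0,1\}^D$. For $n\ge1$, let $\nu(n)$ be the exponent of the largest power of two dividing $n$, and put $\nu(0)=h$.

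Call a node $\tau$ *heavy* if $V$ has density at least $1-\nu(|\tau|)/(2h)$ in it. A *leader* is a heavy node with no heavy proper prefix. Heavy nodes stay heavy and have density at least $1/2$. A node all of whose leaves lie in $V$ is heavy.

**Lemma 7.** At any time, the measures of all past and present leaders sum to at most $8h^2\lambda(V)$.

*Proof.* Fix $v<h$ and put $\theta=1-v/(2h)$. Let $\mathcal L$ be the set of past and present leaders $\tau$ with $\nu(|\tau|)=v$. Its $k$-th *generation* consists of the members with exactly $k$ proper prefixes in $\mathcal L$. Each generation is an antichain, and generation $0$ has measure at most $2\lambda(V)$.

Let $\tau\in\mathcal L$. Every proper extension of $\tau$ in $\mathcal L$ properly extends a node $\pi\succeq\tau$ of length $|\tau|+2^v$, and $\nu(|\pi|)>v$.

Fix such a $\pi$, and consider the last time at which a member of $\mathcal L$ extending $\pi$ was a leader. At that time $\pi$ was not heavy, while all members of $\mathcal L$ extending it were heavy. These members therefore cover at most a fraction
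$$\frac{\theta-1/(2h)}{\theta}\le1-\frac1{2h}$$
of $\pi$.

So each generation has at most $1-1/(2h)$ times the measure of the previous one, and $\mathcal L$ contributes at most $4h\lambda(V)$. Sum over $v<h$. The root, if it is ever a leader, contributes at most $2\lambda(V)$ more. ∎

## 5. Online coding with polylogarithmic capacity

**Proposition 8.** Let $h\ge8$ and $D<2^h$. There is an algorithm, uniform in $h$ and $D$, that reads an enumeration of a set $U\subseteq\{0,1\}^D$ and enumerates a relation $R\subseteq\{0,1\}^D\times\{0,1\}^D$ of capacity $O(h^{14})$. If $\lambda(U)\le1-1/h$, then every source leaf is eventually paired with a code leaf outside $U$.

The idea is to serve almost all sources using the maps of Lemma 6. Each remaining source gets private code space, twice as large relative to its own size, and is treated recursively. After $2h$ doublings there is enough room for Lemma 5.

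*Proof.* Put
$$\gamma=\frac1{32h^2},\qquad\beta=\frac{\gamma^2}4,\qquad\alpha_k=\frac1{2h}-3k\gamma,\qquad M=\frac{4h(2h+1)}\beta .$$
Let $d$ be the least power of two with $d\ge64h^2/\gamma^3$. Then
$$\alpha_{2h}-\gamma\ge\frac1{4h}\qquad\text{and}\qquad dM=O(h^{14}).$$

We first describe a *routine* that keeps every source leaf assigned to a live code leaf while code leaves die one at a time. It assumes that the live leaves always have measure at least $\alpha_0$. Step 5 specifies which leaves die.

**Step 1: jobs and epochs.** A *job of rank $k$*, where $0\le k\le2h$, consists of:

* a source node $\sigma$;
* a set $H$ of $2^k$ code nodes of length $|\sigma|$, its *hosts*;
* a set $F$ of leaves extending hosts, its *territory*.

Its *size* is $s=\lambda(H)=2^k\lambda(\sigma)$. We require that $\lambda(F)\ge\alpha_ks$ and that all of $F$ is live when the job starts. The job must assign every leaf extending $\sigma$ to a live leaf of $F$.

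The job *expires* as soon as leaves of $F$ of total measure more than $\gamma s$ have died. While it runs, the live part of $F$ therefore has measure at least $(\alpha_k-\gamma)s$.

The life of a job is divided into *epochs*, each of which is also said to have size $s$. An epoch ends as soon as leaves of $F$ of measure more than $\beta s$ have died since it began. The next epoch then starts from scratch.

An epoch may start subjobs of rank $k+1$. When the epoch ends, or its job expires or is cancelled, all its subjobs are cancelled recursively. Each death is processed in order of increasing rank.

The routine keeps one job of rank $0$ running. Its source node and its host are the roots, and its territory consists of all leaves that are live when it starts. It is replaced when it expires.

**Step 2: what an epoch does.** At rank $2h$, the live territory has measure at least
$$2^{2h}\lambda(\sigma)/(4h)>2^h\lambda(\sigma)\ge(D+1)\lambda(\sigma).$$
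So the epoch simply runs Lemma 5.

At rank $k<2h$, take $g_1,\dots,g_d$ from Lemma 6 for depth $D-|\sigma|$. Let $W$ be the set of live leaves of $F$ that have not been handed to a subjob during this epoch. For $z\in\{0,1\}^{D-|\sigma|}$ put
$$\varphi(z)=\frac{|\{\rho\in H:\rho z\in W\}|}{|H|},\qquad\psi(z)=\frac1d\sum_i\varphi(g_i(z)).$$

Call the source node $\sigma u$ *poor* if the average of $\psi$ over the extensions of $u$ is less than $\alpha_{k+1}$. This average equals the mean, over $i$, of the density of $W$ in $\{\rho g_i(u):\rho\in H\}$.

Let $V$ be the set of source leaves extending a poor node. Since $W$ shrinks, $V$ grows. Define leaders for $V$ as in Lemma 7, within the subtree rooted at $\sigma$. Step 3 shows that $\sigma$ itself is never a leader.

The epoch keeps one subjob running for each leader, and cancels that subjob when the node ceases to be a leader. Suppose a leader $\tau$ has no running subjob, and let $\sigma u$ be its parent. The parent is not heavy, so it is not poor. Hence for some $i$, the set $W$ has density at least $\alpha_{k+1}$ in $\{\rho g_i(u):\rho\in H\}$.

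Let $H'$ consist of the $2^{k+1}$ children of these nodes, and let $F'$ be the part of $W$ extending them. Start the job $(\tau,H',F')$ of rank $k+1$, remove $F'$ from $W$, and update $V$ and the leaders. Repeat until every leader has a subjob. This terminates because $W$ shrinks each time.

A source leaf extending a leader is assigned by that leader's subjob. Any other leaf $\sigma z$ is not poor, so $\psi(z)>0$. Assign it to a leaf of the form $\rho g_i(z)$ in $W$.

**Step 3: subjobs take little space.** We claim that $\sigma$ is never a leader, and that the subjobs started in one epoch have total size at most $\gamma s/2$.

Assume the size bound for the subjobs started so far. Then $\lambda(W)\ge(\alpha_k-2\gamma)s$, so the mean of $\psi$ is at least $\alpha_{k+1}+\gamma$. The minimal poor nodes are disjoint, and on each of them the average of $\psi$ is at least $\gamma$ below its mean. By Jensen's inequality and Lemma 6,
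$$\gamma^2\,\frac{\lambda(V)}{\lambda(\sigma)}\le\operatorname{Var}\psi\le\frac1d .$$
In particular $V$ has density less than $1/2$ in $\sigma$, so $\sigma$ is not heavy.

Now count the subjobs, including the one about to be started, if any. By Lemma 7, those that are the first subjob of their leader have total size at most
$$2^{k+1}\cdot8h^2\lambda(V)\le\frac{16h^2s}{d\gamma^2}\le\frac{\gamma s}4 .$$

A former leader never becomes a leader again. So every other subjob replaces an expired subjob of the same size $s'$, whose territory lost measure more than $\gamma s'$. The territories handed out in the epoch are disjoint, and together they have lost at most $\beta s$. Replacements therefore have total size at most $\beta s/\gamma=\gamma s/4$. The claim follows by induction.

**Step 4: counting epochs and links.** Let $J_k$ and $E_k$ be the total sizes of all jobs and of all epochs of rank $k$ started so far.

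By induction on $k$, simultaneously running jobs of rank $k$ have disjoint territories. So each death counts towards at most one epoch of that rank. Every epoch other than the first of its job follows an epoch of the same size $s$ in which measure more than $\beta s$ died. Thus
$$E_k\le J_k+1/\beta .$$
Also $J_0\le1+1/\gamma\le1/\beta$, and Step 3 gives $J_{k+1}\le E_k/2$. By induction, $E_k\le2/\beta$. Therefore
$$\sum_{k=0}^{2h}E_k\le\frac{M}{2h}. \tag{6}$$

The *links of an epoch* of rank less than $2h$ are the pairs $(\sigma u,\rho g_i(u))$ with $\rho\in H$. At rank $2h$, they are the links produced by Lemma 5. An epoch gives at most $d$ links to each code node, and gives none unless the node extends one of its hosts.

For every assigned pair of leaves, each pair of equal-length prefixes is a link of some epoch already started. To see this, follow the chain of jobs responsible for the assignment. When the chain passes from $\sigma$ to a subjob at a child of $\sigma u$, the assigned code leaf extends some $\rho g_i(u)$. This accounts for the levels from $|\sigma|$ to $|\sigma u|$. The last epoch in the chain accounts for the remaining levels.

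**Step 5: the algorithm.** Call a code leaf *crowded* if it extends hosts of more than $M$ of the epochs started so far. By (6) and Markov's inequality, the crowded leaves have measure at most $1/(2h)$.

Start the routine with all leaves live. As long as some live leaf is crowded or has appeared in $U$, declare one such leaf dead and update the routine. When there is no such leaf, enumerate all currently assigned pairs into $R$ and wait for the next element of $U$. Stop permanently if that element takes $\lambda(U)$ above $1-1/h$.

The dead leaves always have measure at most $1-1/h+1/(2h)=1-\alpha_0$, as the routine requires. If $\lambda(U)\le1-1/h$, the final assignment pairs every source leaf with a leaf outside $U$.

Finally, fix a linked code node $\pi$. Consider the last time a pair was enumerated whose code leaf extends $\pi$. That leaf was not crowded. So at most $M$ of the epochs started by then had a host that is a prefix of $\pi$. By Step 4, $\pi$ is linked in $R$ to at most $dM=O(h^{14})$ source nodes. ∎

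## 6. Proof of Theorem 3

Fix an effectively open set $\mathcal U$ of measure at most $1/4$ that contains every nonrandom sequence. Put $\ell_2=0$, and for $i\ge2$ put
$$\ell_{i+1}=N_i-1,\qquad\theta_i=\tfrac12-2^{-i}.$$

Call a string of length $\ell_i$ *bad* if $\mathcal U$ has density greater than $\theta_i$ in its cylinder, and *good* otherwise. Badness is c.e., and the empty string is good. If $\rho$ is good and has length $\ell_i$, then the fraction of its extensions of length $\ell_{i+1}$ that are bad is at most
$$\theta_i/\theta_{i+1}\le1-2^{-i}\le1-1/t_i .$$

For every $\rho$ of length $\ell_i$, run Proposition 8 with
$$h=t_i,\qquad D=\ell_{i+1}-\ell_i,\qquad U=\{v\in\{0,1\}^D:\rho v\text{ is bad}\}.$$
This gives uniformly c.e. relations $R_\rho$ of capacity at most $c\,t_i^{14}$, where $c$ is an absolute constant.

Given $x$, build $y$ block by block. Suppose $\rho=y{\restriction}\ell_i$ is good, and let $u$ be the block of $x$ in positions $[\ell_i,\ell_{i+1})$. By Proposition 8, there is $v$ such that $(u,v)\in R_\rho$ and $\rho v$ is good. Set $y{\restriction}\ell_{i+1}=\rho v$.

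Every $y{\restriction}\ell_i$ is good and $\mathcal U$ is open, so $y\notin\mathcal U$. Thus $y$ is random.

Now let $\ell_i<n\le\ell_{i+1}$. For each $j\in[2,i]$, the part of $x{\restriction}n$ in block $j$ is linked, in $R_{y\restriction\ell_j}$, to the corresponding part of $y{\restriction}n$. From $y{\restriction}n$ we can therefore enumerate a list that contains $x{\restriction}n$ and has at most
$$\prod_{j=2}^ic\,t_j^{14}=2^{O(2^i)}$$
entries. For $i\ge3$ we have $n\ge N_{i-1}$, so $2^i\le2\log\log n$. Specifying a position in the list gives $K(x{\restriction}n\mid y{\restriction}n)=O(\log\log n)$.

The last assertion of the theorem follows from $K(\sigma)\le K(\rho)+K(\sigma\mid\rho)+O(1)$. ∎
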